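\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Ima}{Im}

\title[Intertwining operators and Strichartz estimates]{Intertwining operators and Strichartz estimates for fractional Hardy and Dirac--Coulomb operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

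\begin{document}

\begin{abstract}
We consider $|D|^\alpha+a|x|^{-\alpha}$ on $\R^d$ for all $0<\alpha<d$, and the massless Dirac--Coulomb operator for all $d\ge2$. In both cases the critical coupling is allowed. We prove global Strichartz estimates for every admissible pair with finite spatial exponent, with no loss of angular regularity. The range of Sobolev exponents is sharp whenever the generalized eigenfunctions have a power singularity at the origin. This answers the questions of Mizutani and Yao on orders $\alpha\le1$ and on the Dirac operator. For $\alpha\ge1$ and for the Dirac operator we construct unitary intertwiners and determine the $p\in(1,\infty)$ for which they are bounded on $L^p$. For $\alpha<1$ and $a\ne0$ we show that no nonzero intertwiner is bounded on $L^p$ with $p<2$, although the Strichartz estimates persist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

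We study two families of Hamiltonians whose kinetic and potential parts have the same homogeneity. The first consists of the fractional Hardy operators
\[
H_a=|D|^\alpha+a|x|^{-\alpha}\quad\text{on }\R^d,\qquad 0<\alpha<d,\qquad
a\ge a_*:=-2^\alpha\frac{\Gamma(\frac{d+\alpha}4)^2}{\Gamma(\frac{d-\alpha}4)^2}.
\]
The restriction on $a$ is the sharp condition for nonnegativity \cite{Her}. We take the Friedrichs extension from $C_c^\infty(\R^d)$ and denote its form by $q_a$. The second family consists of the massless Dirac--Coulomb operators
\[
\cD_a=-i\sigma\cdot\nabla+a|x|^{-1}\quad\text{on }\R^d,\qquad d\ge2,\qquad |a|\le k_0:=\tfrac{d-1}2,
\]
where $\sigma_1,\dots,\sigma_d$ are anticommuting Hermitian matrices with $\sigma_j^2=I$. For $|a|<k_0$ we take the distinguished realization. It is the unique self-adjoint extension from $C_c^\infty(\R^d\setminus\{0\})$ whose domain lies in that of $|x|^{-1/2}$; see \cite{DR} and the references there. For $|a|=k_0$ we take the strong resolvent limit, whose existence also follows from Section~\ref{sec:dirac}.

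For $\alpha=2$, Strichartz estimates are due to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}, and $L^p$ bounds for wave operators to Miao, Su and Zheng \cite{MSZ}. Mizutani and Yao \cite{MY} proved Strichartz estimates for $\alpha>1$ and $a>a_*$, without the time endpoint when $\alpha<2$. At $a=a_*$ they treated data orthogonal to the radial functions. They left open the orders $\alpha\le1$ and the Dirac--Coulomb operator, even for small $a$ \cite[Remarks 1.14 and 1.16]{MY}.

Xiong, Yao and Zhang \cite{XYZ} recently settled the scalar case $d=3$, $\alpha=1$, $a>a_*$. They conjugate $H_a$ to $|D|$ by an explicit Mellin multiplier and prove that it is bounded on $L^p$. Lower orders, the critical coupling and the Dirac operator remain open in their paper. For $\alpha\le2$, Ishida and Merz \cite{IM} showed that the M{\o}ller operators of $H_a$ exist and are complete if $\alpha>1$, and do not exist if $\alpha\le1$ and $a\neq0$. Merz \cite{Merz} proved a H\"ormander multiplier theorem for Hardy operators.

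For $\cD_a$, local smoothing was proved by Cacciafesta and S\'er\'e \cite{CS}. Strichartz estimates requiring additional angular regularity were proved by Cacciafesta, S\'er\'e and Zhang \cite{CSZ} and by Danesi \cite{Dan}; see \cite{CDS} for the massive equation. Derezi\'nski and Ruba \cite{DR} diagonalized each radial Dirac--Coulomb operator by hypergeometric functions of the dilation generator.

\subsection{Main results}

Let $\ell$ run over the degrees of spherical harmonics; only $\ell=0,1$ occur if $d=1$. Put $L_\ell=\ell+(d-\alpha)/2$ and
\[
M_\ell(z)=2^\alpha\frac{\Gamma\bigl(\frac{L_\ell+\alpha+iz}2\bigr)\Gamma\bigl(\frac{L_\ell+\alpha-iz}2\bigr)}{\Gamma\bigl(\frac{L_\ell+iz}2\bigr)\Gamma\bigl(\frac{L_\ell-iz}2\bigr)}.
\]
Let $\kappa_a$ be the largest $\kappa\in[0,L_0]$ such that none of the functions $M_\ell+a$ vanishes in $|\Ima z|<\kappa$. Define
\[
\nu_a=\kappa_a+\alpha/2,\qquad \delta_a=d/2-\nu_a\ge0 .
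\]
For $a<0$ the number $\delta_a>0$ is the exponent of the ground state $|x|^{-\delta_a}$. For $a\ge0$ and $\alpha\le4$ it is zero; see Lemma~\ref{lem:zeros}.

Let $\cS_0=\{g:\hat g\in C_c^\infty(\R^d\setminus\{0\})\}$. For $1<p<\infty$ let $\dot W^{\beta,p}$ be its completion in the norm $\||D|^\beta g\|_p$. For $u\in L^2$ this norm, possibly infinite, is defined by duality against $\cS_0$. Its scaling exponent is
\begin{equation}\label{eq:lambda}
\lambda=\lambda(\beta,p)=\beta+d/2-d/p .
\end{equation}
We read $d/\delta_a$ as $\infty$ when $\delta_a=0$.

\begin{theorem}[Intertwining operators]\label{thm:W}
Let $d\ge1$, $0<\alpha<d$ and $a\ge a_*$. There is a unitary operator $W_a$ with $H_a=W_aH_0W_a^*$, and the following hold.
\begin{enumerate}
\item[(i)] $W_a$ is bounded on $\dot H^s$ for $-d/2<s<\nu_a$.
\item[(ii)] Let $\alpha\ge1$ and $1<p<\infty$. Then $W_a$ is bounded on $\dot W^{\beta,p}$ for $-d/2<\lambda<\nu_a$. If $\delta_a>0$, it is unbounded for $\lambda\ge\nu_a$. In particular, $W_a$ is bounded on $L^p$ if and only if $p<d/\delta_a$, and $W_a^*$ if and only if $p>d/(d-\delta_a)$. For $\alpha>1$ the same is true of the M{\o}ller operators $\operatorname{s-lim}_{t\to\pm\infty}e^{itH_a}e^{-itH_0}$.
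\item[(iii)] Let $\alpha<1$, $a\ne0$ and $1\le p<2$. If $U$ is bounded on $L^2$ and on $L^p$, and $e^{-itH_a}U=Ue^{-itH_0}$ for all $t$, then $U=0$.
\end{enumerate}
\end{theorem}

By (iii), for $\alpha<1$, $a\neq0$ and $p\ne2$ there is no unitary intertwiner that is bounded on $L^p$ together with its inverse. Hoshiya and Taira \cite{HT} proved a related unboundedness result for the modified wave operators of long-range Schr\"odinger operators.

Put $d_\alpha=d$ for $\alpha\ne1$ and $d_1=d-1$. We call $(r,p)$ \emph{admissible} if
\[
2\le r\le\infty,\qquad 2\le p<\infty,\qquad 2/r\le d_\alpha(1/2-1/p).
\]

\begin{theorem}[Strichartz estimates]\label{thm:S}
Let $d\ge1$, $0<\alpha<d$ and $a\ge a_*$. Let $(r,p)$ be admissible, and let $s=\beta+d/2-d/p-\alpha/r$. If
\begin{equation}\label{eq:range}
-\nu_a<s<\nu_a-\alpha/r,
\end{equation}
then
\begin{equation}\label{eq:S}
\bigl\||D|^\beta e^{-itH_a}f\bigr\|_{L^r(\R;L^p(\R^d))}\le C\|f\|_{\dot H^s},\qquad f\in\cS_0 .
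\end{equation}
If $\delta_a>0$, then \eqref{eq:range} is also necessary for \eqref{eq:S}.
\end{theorem}

\begin{remark}
For $\beta=0$, condition \eqref{eq:range} reduces to $p<d/\delta_a$. Thus $d=3$, $\alpha=1$, $a>a_*$, $\beta=0$ gives \cite[Theorem 1.3]{XYZ}. The choice $s=0$ is the formulation used in \cite{MY}. In that case \eqref{eq:S} holds for \emph{every} admissible pair when $a>a_*$, and exactly for those with $r>2$ when $a=a_*$.
\end{remark}

\begin{theorem}[Dirac--Coulomb operators]\label{thm:D}
Let $d\ge2$ and $|a|\le k_0$, and now put $\delta_a=k_0-\sqrt{k_0^2-a^2}$ and $\nu_a=d/2-\delta_a$. There is a unitary operator $W_a$ with $\cD_a=W_a\cD_0W_a^*$. Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:W}, and Theorem~\ref{thm:S}, hold with $\alpha=1$ and with $\cD_a$ in place of $H_a$.
\end{theorem}

For example, let $d=3$, $0<|a|\le1$, $r>2$, $2\le p<\infty$ and $1/r+1/p\le1/2$. Then
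\[
\|e^{-it\cD_a}f\|_{L^r_tL^p_x}\lesssim\|f\|_{\dot H^{3/2-3/p-1/r}}
\quad\text{if and only if}\quad p<\frac3{1-\sqrt{1-a^2}} .
\]
We make no claim about Strichartz estimates with $p=\infty$, or about the massive equations.

The scalar factorization in Section~\ref{sec:forms} and the use of Wr\'obel's theorem in Section~\ref{sec:Lp} come from \cite{XYZ}. Mellin multipliers solving similar difference equations also intertwine self-similar Markov semigroups \cite{PS}. We extend the factorization to all orders and to the critical coupling, and obtain the sharpness statements from its poles.

The other two cases need different arguments. For $\alpha<1$ we show in Section~\ref{sec:S} that on outgoing states the exact intertwiner agrees with a modifier of Isozaki--Kitada type \cite{IK}, up to unimodular constants in each channel and an error that is square integrable along the free flow. Such modifiers were used for Strichartz estimates by Bouclet and Tzvetkov \cite{BT}, and splitting states by the dilation generator goes back to Perry \cite{Per}. For the Dirac operator the difference equation is matrix valued. In Section~\ref{sec:dirac} we write its solution as a Laplace integral over the real line, which can be estimated uniformly in the angular momentum.

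\section{Quadratic forms and intertwining operators}\label{sec:forms}

\subsection{Mellin representation}

Let $(\cT f)(y,\omega)=e^{dy/2}f(e^y\omega)$ and $A=\cT^{-1}D_y\cT$, so that $e^{ivA}f=e^{dv/2}f(e^v\,\cdot)$. The unitary map
\[
\cM g(\tau,\omega)=\frac1{\sqrt{2\pi}}\int_0^\infty\rho^{d/2+i\tau}\hat g(\rho\omega)\frac{d\rho}\rho
\]
turns $A$ into multiplication by $\tau$. Let $\Lambda$ equal $\ell$ on spherical harmonics of degree $\ell$. Then $m(A,\Lambda)$ acts as $m(A,\ell)$ in the $\ell$th channel. Throughout we write $z=\tau+i\eta$.

If $m$ is holomorphic and polynomially bounded on the closed strip between $\R$ and $\R-i\beta$, a contour shift gives
\begin{equation}\label{eq:shift}
e^{-\beta y}m(D_y)u=m(D_y-i\beta)e^{-\beta y}u,\qquad u\in C_c^\infty(\R).
\end{equation}
We write $m\in\fM$ if $m(\tau,\ell)$ extends smoothly to all large real $\ell$ and
\[
|\partial_\tau^j\partial_\ell^km(\tau,\ell)|\le C_{jk}(1+\ell+|\tau|)^{-j}(1+\ell)^{-k}.
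\]
For the finitely many remaining integers $\ell$, only $k=0$ is required. The class $\fM$ is an algebra.

Let $\mathcal G$ consist of the finite sums of functions $f=\cT^{-1}(u(y)Y(\omega))$, where $Y$ is a normalized spherical harmonic and both $u$ and $e^{-\alpha y/2}u$ are Schwartz functions. If $Y$ has degree $\ell$, then
\begin{equation}\label{eq:form}
q_a[f]=\int_\R(M_\ell(\tau)+a)\,|\hat u(\tau-i\alpha/2)|^2\,d\tau,
\end{equation}
and orthogonal harmonics are orthogonal for $q_a$. This is the standard Mellin diagonalization; see \cite{Yaf} and \cite[Lemma 2.1]{XYZ}. Since $\alpha<d$, the space $\mathcal G$ is dense in $H^{\alpha/2}$. It is therefore a core for every $q_a$, including $q_{a_*}$.

By Stirling's formula, on closed substrips of $|\eta|<L_0$,
\begin{equation}\label{eq:stirling}
|\partial_z^j\partial_\ell^k(1/M_\ell)(z)|\lesssim(1+\ell+|\tau|)^{-\alpha-j-k}.
\end{equation}
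Also $M_\ell(\tau)\sim\tau^\alpha$ as $\tau\to+\infty$, and this relation may be differentiated.

\begin{lemma}\label{lem:zeros}
If $a_*\le a<0$, then $\kappa_a$ is the unique solution in $[0,L_0)$ of $M_0(i\kappa)=-a$. If $a\ge0$ and $\alpha\le4$, then $\delta_a=0$. For every $a>a_*$ we have $\kappa_a>0$. If $a=a_*$, then in a sufficiently thin strip around $\R$ the only zero of any $M_\ell+a$ is a double zero of $M_0+a$ at the origin.
\end{lemma}

\begin{proof}
Applying the beta integral to both Gamma quotients gives, for $|\eta|<L_\ell$,
\[
\frac1{M_\ell(z)}=c\int_0^\infty\!\!\int_0^\infty e^{-L_\ell(v+v')-iz(v-v')}\bigl[(1-e^{-2v})(1-e^{-2v'})\bigr]^{\alpha/2-1}dv\,dv',
\]
with $c>0$. Hence $|1/M_\ell(z)|\le1/M_0(i\eta)$ for $|\eta|<L_0$, with strict inequality unless $\ell=\tau=0$. The right side increases strictly with $|\eta|$ from $1/|a_*|$ to $\infty$, and $(1/M_0)''(0)<0$. By \eqref{eq:stirling}, the functions $M_\ell+a$ have finitely many zeros in total in each closed substrip. This proves all assertions except the second.

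For that one, write $M_\ell=2^\alpha R(\zeta_+)R(\zeta_-)$, where $R(\zeta)=\Gamma(\zeta+\alpha/2)/\Gamma(\zeta)$ and $\zeta_\pm=(L_\ell\pm iz)/2$. The points $\zeta_\pm$ lie in the right half-plane and have opposite imaginary parts. If $\Ima\zeta\ge0$ and $\alpha\le4$, then
\[
0\le\arg R(\zeta)=\int_0^{\alpha/2}\Ima\frac{\Gamma'}{\Gamma}(\zeta+t)\,dt\le\arg\zeta+\arg(\zeta+1)<\pi .
\]
So $|\arg M_\ell|<\pi$, and $M_\ell+a\ne0$ for $a\ge0$.
\end{proof}

At higher orders a repulsive potential can have $\delta_a>0$. Take $\alpha=6$ and $a=L_0^6$. As $d\to\infty$, the function $L_0^{-6}(M_0(L_0\zeta)+a)$ tends to $(1+\zeta^2)^3+1$, which vanishes at $\zeta=e^{i\pi/3}$. So $\kappa_a<L_0$ for large $d$.

\subsection{Analytic factorization}

\begin{lemma}\label{lem:factor}
There are meromorphic functions $w_\ell$ satisfying
\begin{equation}\label{eq:diff}
w_\ell(z+\tfrac{i\alpha}2)=\Bigl(1+\frac a{M_\ell(z)}\Bigr)w_\ell(z-\tfrac{i\alpha}2),\qquad
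\frac1{w_\ell(z)}=\overline{w_\ell(\bar z)}=w_\ell(-z),
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] They are holomorphic for $-\nu_a<\eta<d/2$, and on closed substrips
\[
|\partial_z^jw_\ell(z)|\lesssim(1+\ell+|\tau|)^{-j\min(\alpha,1)}.
\]
If $\alpha\ge1$, then $w_\ell(\tau+i\eta)\in\fM$, locally uniformly in $\eta$.
\item[(b)] If $\delta_a>0$, some $w_\ell$ has a pole on the line $\eta=-\nu_a$. If $a=a_*$, the bounds in \textup{(a)} persist slightly below this line, away from a simple pole of $w_0$ at $-i\alpha/2$.
\item[(c)] If $\alpha>1$, the limits $w_\ell(\pm\infty)$ exist and belong to $\fM$. If $\alpha<1$ and $a\ne0$, then $(\arg w_\ell)''(\tau)\sim a\tau^{-1-\alpha}$ as $\tau\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $a>a_*$. The function $b_\ell=\log(1+a/M_\ell)$ is holomorphic for $|\eta|<\kappa_a$, and is real and even on $\R$. On closed substrips it satisfies the bounds \eqref{eq:stirling}, with derivatives in $\ell$ taken only for large $\ell$. Following \cite[Lemma 2.3]{XYZ}, set
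\[
\mathcal K(z)=\frac\pi{2\alpha^2}\sech^2\frac{\pi z}\alpha,\qquad F_\ell(z)=-i\int_0^z\mathcal K*b_\ell,\qquad w_\ell=e^{F_\ell}.
\]
The kernel $\mathcal K$ is holomorphic and exponentially decaying for $|\eta|<\alpha/2$. Moving the contour in the convolution extends $\mathcal K*b_\ell$ to $|\eta|<\nu_a$, again with the bounds \eqref{eq:stirling}.

We have $\int e^{-it\tau}\mathcal K(\tau)\,d\tau=t/(2\sinh(\alpha t/2))$, which is the reciprocal of $\int_{-\alpha/2}^{\alpha/2}e^{-t\eta}d\eta$. Therefore
\[
F_\ell(\tau+\tfrac{i\alpha}2)-F_\ell(\tau-\tfrac{i\alpha}2)=\int_{-\alpha/2}^{\alpha/2}(\mathcal K*b_\ell)(\tau+i\eta)\,d\eta=b_\ell(\tau).
\]
To justify the Fourier computation, apply it to $b_\ell e^{-\epsilon z^2}$ and let $\epsilon\to0$. Since $F_\ell$ is odd and is imaginary on $\R$, we obtain \eqref{eq:diff}. The first identity there continues $w_\ell$ meromorphically to $\C$.

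On closed substrips of $|\eta|<\nu_a$, the real part of $F_\ell$ is bounded, and
\[
|\partial_z^j\partial_\ell^kF_\ell|\lesssim(1+\ell+|\tau|)^{1-\alpha-j-k}\quad(j\ge1),\qquad
|\partial_\ell^kF_\ell|\lesssim\ell^{1-\alpha-k}\quad(k\ge1).
\]
This gives (a) for $|\eta|<\nu_a$. To reach $\eta<d/2=L_0+\alpha/2$, iterate the identity $w_\ell(z)=(1+a/M_\ell(z-i\alpha/2))\,w_\ell(z-i\alpha)$ and use \eqref{eq:stirling}. Part (c) follows from $F_\ell'=-i\mathcal K*b_\ell$, $\int\mathcal K=1/\alpha$ and the asymptotics of $M_\ell$.

If $\delta_a>0$, some $M_\ell+a$ has a zero $z_*$ with $\Ima z_*=-\kappa_a$. The point $z_*+i\alpha/2$ lies in $|\eta|<\nu_a$, where $w_\ell\ne0$. By \eqref{eq:diff}, $z_*-i\alpha/2$ is a pole.

Now let $a=a_*$. For $\ell\ge1$, use the same construction in the thin strip of Lemma~\ref{lem:zeros}. For $\ell=0$, apply it to
\[
\tilde b=\log\bigl[(1+a/M_0)(z^2+1)/z^2\bigr].
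\]
This function is holomorphic in a thin strip, is real and even on $\R$, and satisfies $\tilde b^{(j)}=O(\la\tau\ra^{-\min(\alpha,2)-j})$. Call the resulting factor $\tilde w$, and put $w_0=\tilde wG$, where
\[
G(z)=\frac{\Gamma(\frac12-\frac{iz}\alpha)\,\Gamma(\frac12+\frac{1+iz}\alpha)}{\Gamma(\frac12+\frac{iz}\alpha)\,\Gamma(\frac12+\frac{1-iz}\alpha)},\qquad
\frac{G(z+i\alpha/2)}{G(z-i\alpha/2)}=\frac{z^2}{z^2+1}.
\]
Near the strip $|\eta|\le\alpha/2$, the only singularity of $G$ is a simple pole at $-i\alpha/2$. Moreover $|G|=1$ on $\R$, and $\partial_z^j(G'/G)=O(|\tau|^{-2-j})$ for large $|\tau|$. The assertions follow as before.
\end{proof}

\subsection{The unitary intertwiner}

\begin{proposition}\label{prop:W}
The operator $W_a=w_\Lambda(A)$ is unitary, and $H_a=W_aH_0W_a^*$.
\end{proposition}

\begin{proof}
Unitarity follows from $|w_\ell|=1$ on $\R$. The function $1/w_\ell(z)=w_\ell(-z)$ is holomorphic with bounded derivatives on $-\alpha/2\le\eta\le0$. Hence $W_a^*\mathcal G\subset\mathcal G$. By \eqref{eq:diff} we have $|w_\ell(\tau-i\alpha/2)|^{-2}=1+a/M_\ell(\tau)$. So \eqref{eq:form} gives $q_0[W_a^*f]=q_a[f]$ for $f\in\mathcal G$.

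It remains to show that $W_a^*\mathcal G$ is a core for $q_0$. Let
\[
r_\epsilon(z)=\frac{z+i\alpha/2}{z+i\alpha/2+i\epsilon}.
\]
Its zero cancels the pole that is present when $a=a_*$. Thus $W_ar_\epsilon(A)\mathcal G\subset\mathcal G$, that is, $r_\epsilon(A)\mathcal G\subset W_a^*\mathcal G$. On the lines $\eta=0$ and $\eta=-\alpha/2$ we have $|r_\epsilon|\le1$ and $r_\epsilon\to1$ almost everywhere. By \eqref{eq:form}, $r_\epsilon(A)g\to g$ in $H^{\alpha/2}$ for every $g\in\mathcal G$. The closed forms $q_a$ and $q_0[W_a^*\,\cdot\,]$ therefore agree on a common core.
\end{proof}

\section{$L^p$ bounds for the intertwining operators}\label{sec:Lp}

\subsection{Joint multipliers}

For $m\in\fM$ and $1<p<\infty$, the operator $m(D_y,\Lambda)$ is bounded on $L^p(\R\times\Sph)$. This is \cite[Lemma 3.1]{XYZ} when $d=3$, and the argument works in every dimension $d\ge2$, as we now recall.

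Wr\'obel \cite[Corollary 3.3]{Wro} considers strongly commuting, injective, nonnegative operators that generate symmetric contraction semigroups. He proves that they have a joint Marcinkiewicz calculus if each has a Mikhlin--H\"ormander calculus of finite order. This applies to $|D_y|$ and $1-\Delta_{\Sph}$; see \cite{SS} for the latter. The sign of $D_y$ is handled by the Hilbert transform, and the finitely many small $\ell$ by Mikhlin's theorem on $\R$.

\begin{lemma}\label{lem:mult}
Let $m(z,\ell)$ be holomorphic for $-\nu<\eta<d/2$, where $\nu>0$, and bounded on closed substrips uniformly in $\ell$. Then $m(A,\Lambda)$ is bounded on $\dot H^s$ for $-d/2<s<\nu$. If also $m(\tau+i\eta,\ell)\in\fM$ for each $\eta$, then it is bounded on $\dot W^{\beta,p}$ for $1<p<\infty$ and $-d/2<\lambda<\nu$.
\end{lemma}

\begin{proof}
It suffices to consider $g\in\cS_0$ with finitely many angular modes. In one channel, fix a large $N$ and write $m(z)/(N^2+z^2)=\int k(v)e^{ivz}dv$. A contour shift gives $|k(v)|\lesssim e^{-\lambda'v}$ for every $\lambda'\in(-d/2,\nu)$. Since $\|e^{ivA}\|_{\dot W^{\beta,p}\to\dot W^{\beta,p}}=e^{\lambda v}$, the integral
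\[
m(A)g=\int k(v)e^{ivA}(N^2+A^2)g\,dv
\]
converges in both $L^2$ and $\dot W^{\beta,p}$. The isometry $g\mapsto e^{dy/p}(|D|^\beta g)(e^y\omega)$ into $L^p(\R\times\Sph)$ turns $e^{ivA}$ into $e^{iv(D_y-i\lambda)}$. It therefore turns $m(A,\Lambda)$ into $m(D_y-i\lambda,\Lambda)$. Apply Plancherel's theorem or the multiplier theorem above.
\end{proof}

\subsection{The obstruction from a pole}

Fix a dyadic partition of unity $P_j=\chi(2^{-j}|D|)$, with $\chi$ real and supported in $[1/2,2]$, and write $P=P_0$. The next lemma allows matrix symbols, for use in Section~\ref{sec:dirac}.

\begin{lemma}\label{lem:pole}
Let $W$ be unitary. Suppose that in the representation $\cM$ it acts on a finite-dimensional reducing space of angular functions by a meromorphic matrix $w(z)$. Assume that $w$ is holomorphic and bounded on closed substrips of $-\nu<\eta\le0$, and has a pole $z_0$ with $\Ima z_0=-\nu<0$. Then there are $f,g\in\cS_0$ such that neither $Wg$ nor $WPW^*f$ belongs to $\dot W^{\beta,p}$ when $1<p<\infty$ and $\lambda\ge\nu$.
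\end{lemma}

\begin{proof}
Let $g\in L^2$ have compact Fourier support away from the origin, so that $\cM g$ is entire. Let $\varphi\in\cS_0$ belong to the given angular space, and put $c(v)=\la Wg,e^{ivA}\varphi\ra$. A contour shift and Fourier inversion give
\[
\int_\R c(v)e^{ivz}\,dv=2\pi\la w(z)\cM g(z),\cM\varphi(\bar z)\ra_{L^2(\Sph)},\qquad-\nu<\eta<0 .
\]
Suppose that $Wg\in\dot W^{\beta,p}$ with $\lambda\ge\nu$. The functions $e^{\lambda v}|D|^{-\beta}e^{ivA}\varphi$ tend weakly to zero in $L^{p'}$ as $v\to+\infty$. Hence $c(v)=o(e^{-\nu v})$. Since $c$ is bounded, the left side is $o(1/\epsilon)$ at $z=z_0+i\epsilon$.

The vector $\cM\varphi(\bar z_0)$ is arbitrary. So $R\,\cM g(z_0)=0$, where $R\ne0$ is the leading Laurent coefficient of $w$, composed with the angular projection. But $h\mapsto R\,\cM(Ph)(z_0)$ is a nonzero bounded map on $L^2$. It cannot vanish on either of the dense sets $\cS_0$ and $W^*\cS_0$.
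\end{proof}

\subsection{Proof of Theorem~\ref{thm:W}}

The conjugation is Proposition~\ref{prop:W}. The assertions about $W_a$ in (i) and (ii) follow from Lemmas~\ref{lem:factor}, \ref{lem:mult} and~\ref{lem:pole}. Those about $W_a^*$ follow by duality.

Let $\alpha>1$ and $g\in\cS_0$. Integration by parts in $\cM(e^{-itH_0}g)$ shows that $\mathbf 1_{\{\pm A\le T\}}e^{-itH_0}g\to0$ as $t\to\pm\infty$, for every $T$. Hence
\[
e^{itH_a}e^{-itH_0}=W_ae^{itH_0}W_a^*e^{-itH_0}\longrightarrow W_a\,\overline{w_\Lambda(\pm\infty)}\quad\text{strongly}.
\]
By Lemma~\ref{lem:factor}(c), the symbol of this limit satisfies the same estimates and has the same poles as $w_\ell$. This completes (ii).

For (iii), take $g,h\in\cS_0$, where $h$ is a radial function times a harmonic $Y$ of degree $\ell$. Both $U$ and $W_a$ intertwine $|D|$ with $H_a^{1/\alpha}$. Thus
\begin{equation}\label{eq:pair}
\la Ug,W_ah\ra=\la Ue^{-it|D|}g,\,W_ae^{-it|D|}h\ra .
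\end{equation}
Let $t\to+\infty$. The standard asymptotics of the free half-wave give
\[
\|e^{-it|D|}g\|_p\lesssim t^{(d-1)(1/p-1/2)},\qquad
e^{-it|D|}h=|x|^{-\frac{d-1}2}k(|x|-t)Y+o_{L^2}(1),
\]
with $\hat k\in C_c^\infty(0,\infty)$. Therefore $\cT e^{-it|D|}h=t^{1/2}k(t(y-\log t))Y+o_{L^2}(1)$. It follows that $\cT W_ae^{-it|D|}h=v_tY+o_{L^2}(1)$, where
\[
v_t(y)=\Bigl(\frac t{2\pi}\Bigr)^{1/2}\int e^{it\zeta(y-\log t)}w_\ell(t\zeta)\hat k(\zeta)\,d\zeta .
\]
By Lemma~\ref{lem:factor}(c), the second derivative of the phase has size $t^{1-\alpha}$. Van der Corput's lemma gives $|v_t|\lesssim t^{\alpha/2}$. By Lemma~\ref{lem:factor}(a) and Plancherel's theorem, $\|(y-\log t)v_t\|_2\lesssim t^{-\alpha}$.

Put $\varphi_t=\cT^{-1}(\mathbf 1_{|y-\log t|\le1}v_tY)$. Then $W_ae^{-it|D|}h=\varphi_t+o_{L^2}(1)$, with $\|\varphi_t\|_2\lesssim1$ and $\|\varphi_t\|_\infty\lesssim t^{-(d-\alpha)/2}$. Interpolating these bounds and applying H\"older's inequality in \eqref{eq:pair}, we obtain
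\[
|\la Ug,W_ah\ra|\lesssim t^{(d-1)(1/p-1/2)}\,t^{-(d-\alpha)(1/p-1/2)}+o(1)\longrightarrow0 .
\]
The vectors $W_ah$ span a dense subspace, so $U=0$. \qed

\section{Strichartz estimates and sharpness}\label{sec:S}

In Sections~\ref{ss:wave} and~\ref{ss:out} we assume $\alpha<1$.

\subsection{An approximate plane wave}\label{ss:wave}

Let $S^m$ be the class of smooth functions with $|\partial^\gamma f|\lesssim\la x\ra^{m-|\gamma|}$ for all $\gamma$. Fix an irrational $\mu\in(0,\alpha]$. Every function in this subsection is invariant under the orthogonal maps that fix $e_1$.

\begin{lemma}\label{lem:wave}
There are constants $C_\gamma$ such that, for each small $\epsilon>0$, there is a function $\Psi=e^{i(x_1+\phi)}B$ with the following properties.
\begin{enumerate}
\item[(a)] $\phi\in S^{1-\mu}$ is real, $|\partial^\gamma\phi|\le\epsilon C_\gamma|x|^{1-|\gamma|}$, and $B-1\in S^{-\mu}$.
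\item[(b)] $\Psi(0)=0$, and $\hat\Psi$ is supported in $1/4\le|\xi|\le4$.
\item[(c)] $E:=(|D|^\alpha+a|x|^{-\alpha}-1)\Psi=e^{i(x_1+\phi)}B'+E'$, where $B'\in S^0$ is supported in $\{x_1\le-|x|/2\}$ and $|(x\cdot\nabla)^jE'|\lesssim\la x\ra^{j-d-4}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C_\theta=\{x_1\ge-\theta|x|\}$, where $0<\theta<1$. We say that a smooth function has order $m$ on $\mathcal C_\theta$ if the $S^m$ bounds hold there.

Suppose that $q$ has order $-m$ on $\mathcal C_\theta$, with $m>0$ and $m\ne1$. For $x\in\mathcal C_\theta$ and $t\ge0$ we have $x+te_1\in\mathcal C_\theta$ and $|x+te_1|\gtrsim|x|+t$. Hence
\[
-\int_0^\infty q(x+te_1)\,dt\quad(m>1),\qquad
\int_0^\infty\bigl(q(te_1)-q(x+te_1)\bigr)dt\quad(m<1)
\]
has order $1-m$ on $\mathcal C_\theta$. Multiplying by a conic cutoff gives $\varphi\in S^{1-m}$ with $\partial_1\varphi=q$ for large $x$ in any prescribed smaller cone. We use this construction finitely many times, starting from $\theta=3/4$ and keeping $\theta>2/3$.

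\emph{The phase.} Take a real radial $h\in C_c^\infty(\R^d)$ equal to $|\xi|^\alpha$ near $1/4\le|\xi|\le4$. Take a real radial $V\in S^{-\alpha}$ equal to $a|x|^{-\alpha}$ for $|x|\ge1$. For $\phi\in S^{1-\mu}$ put
\[
q[\phi]=h(e_1+\nabla\phi)+V-1 .
\]
Then $q[0]$ has order $-\mu$. Suppose that $q[\phi]$ has order $-n\mu$ on a cone. Since $n\mu\ne1$, we can choose a real $\varphi\in S^{1-n\mu}$ with $\alpha\partial_1\varphi=-q[\phi]$ for large $x$ in a smaller cone. As $\nabla h(e_1)=\alpha e_1$, Taylor's formula shows that $q[\phi+\varphi]$ has order $-(n+1)\mu$ there.

After finitely many steps, $q=q[\phi]$ has order $-1-\mu$ on a cone. Now cut $\phi$ off smoothly in a ball of large radius $R$. This changes $q$ only on a compact set. It gives the bounds on $\phi$ in (a), with $\epsilon=R^{-\mu}$.

\emph{The amplitude.} Put $S=x_1+\phi$. For $B\in S^m$ we have
\begin{equation}\label{eq:conj}
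e^{-iS}(h(D)+V-1)(e^{iS}B)=qB-i\alpha\partial_1B+\mathcal RB,\qquad\mathcal RB\in S^{m-1-\mu}.
\end{equation}
To see this, write $h(D)$ as convolution with a Schwartz function of $y$. Expand
\[
S(x-y)=S(x)-y\cdot\nabla S(x)+\cdots,\qquad B(x-y)=B(x)-y\cdot\nabla B(x)+\cdots .
\]
The remainders lie in $S^{-1-\mu}$ and $S^{m-2}$ as functions of $x$, with seminorms growing polynomially in $y$. The main terms give $h(\nabla S)B-i\nabla h(\nabla S)\cdot\nabla B$, and $\nabla h(\nabla S)-\alpha e_1\in S^{-\mu}$. This proves \eqref{eq:conj}.

For $B=1$, the right side of \eqref{eq:conj} has order $-1-\mu$ on the cone. If it has order $-1-n\mu$, add to $B$ a function in $S^{-n\mu}$ for which $i\alpha\partial_1$ reproduces that error. The new error has order $-1-(n+1)\mu$ on a smaller cone. Eventually the error belongs to $S^0$ and has order $-d-4$ on $\mathcal C_{2/3}$. A conic cutoff splits it into a function $B'$ as in (c) and an element of $S^{-d-4}$.

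\emph{The cutoffs.} Let $\chi_1\ge0$ be smooth and radial, equal to $1$ on $1/2\le|\xi|\le2$, and supported in $1/4\le|\xi|\le4$. For small $\epsilon$ we have $|\nabla S-e_1|\le1/4$. Integration by parts in the Fourier transform shows that $(1-\chi_1(D))(e^{iS}B)$ is a Schwartz function. Put
\[
\Psi=\chi_1(D)(e^{iS}B)-c\check\chi_1,
\]
with $c$ chosen so that $\Psi(0)=0$. Absorb the Schwartz difference $\Psi-e^{iS}B$ into $B$. Now $|D|^\alpha\Psi=h(D)\Psi$. The remaining term $(a|x|^{-\alpha}-V)\Psi$ has compact support. It is bounded together with all its $(x\cdot\nabla)$-derivatives, because $\Psi(0)=0$ and $\alpha<1$. This proves (c).
\end{proof}

\subsection{The outgoing part of the intertwiner}\label{ss:out}

For $\xi\ne0$ choose $R_\xi\in O(d)$ with $R_\xi\xi=|\xi|e_1$, and put $\Psi(x,\xi)=\Psi(|\xi|R_\xi x)$. This does not depend on the choice of $R_\xi$ and is smooth in $\xi$. Define $\phi(x,\xi)$, $B(x,\xi)$ and $E(x,\xi)$ in the same way. For $g\in\cS_0$ set
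\[
Jg(x)=(2\pi)^{-d/2}\int e^{ix\cdot\xi+i\phi(x,\xi)}B(x,\xi)\hat g(\xi)\,d\xi .
\]
The operator $J$ commutes with dilations and with $O(d)$. We fix $\epsilon$ sufficiently small.

\begin{lemma}\label{lem:J}
For admissible $(r,p)$ we have $\|JPe^{-itH_0}g\|_{L^r_tL^p_x}\lesssim\|g\|_2$. Moreover, for $g\in\cS_0$ we have $\|Je^{-itH_0}g\|_2\to\|g\|_2$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
The kernel of $JPe^{-itH_0}(JP)^*$ is an integral over $1/2\le|\xi|\le2$. Its amplitude is bounded in $C^\infty$, and its phase is
\[
(x-y)\cdot\xi+\bigl(\phi(x,\xi)-\phi(y,\xi)\bigr)-t|\xi|^\alpha .
\]
By Lemma~\ref{lem:wave}(a), every $\xi$-derivative of the middle term is $O(\epsilon|x-y|)$.

If $|x-y|\ge C|t|$, integration by parts bounds the kernel by $C_N\la x-y\ra^{-N}$. At $t=0$ this shows that $JP$ is bounded on $L^2$. If $|x-y|\le C|t|$, the phase divided by $t$ is bounded in $C^\infty$. Its Hessian is within $O(\epsilon)$ of that of $-|\xi|^\alpha$, which is nondegenerate. So in all cases the kernel is $O(\la t\ra^{-d/2})$. The theorem of Keel and Tao \cite{KT} gives the first assertion.

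For the second, write $x=tv$. For $v$ outside a suitable compact annulus the phase is nonstationary, and this region contributes $o(1)$ to the norm. On the annulus, $t^{-1}\phi(tv,\cdot)\to0$ and $B(tv,\cdot)\to1$ in $C^\infty$, uniformly in $v$. By stationary phase, $t^{d/2}(|Je^{-itH_0}g|-|e^{-itH_0}g|)(tv)\to0$ uniformly there.
\end{proof}

Choose a real function $\Theta$ with $\Theta(-\infty)=0$ and $\Theta(+\infty)=1$, such that $\Theta'$ is even and has Fourier transform in $C_c^\infty$. Then $\Theta(A)+\Theta(-A)=I$. The operator $\Theta(A)$ is a superposition of the dilations $e^{ivA}$ with $v$ in a bounded set. It therefore preserves $\cS_0$ and commutes with $J$. It is bounded on $L^p$ for $1<p<\infty$, by Mikhlin's theorem in the variable $y$.

\begin{proposition}\label{prop:out}
There are constants $c_\ell$ of modulus one such that
\[
\|(W_ac_\Lambda-J)\Theta(A)Pg\|_2\lesssim\|\la A\ra^{-1}Pg\|_2,\qquad g\in\cS_0 .
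\]
\end{proposition}

\begin{proof}
For $g\in\cS_0$, the function $Jg$ is Schwartz, has compact Fourier support away from zero, and vanishes at the origin. So it lies in the domain of $H_a$, and
\[
Zg:=(H_aJ-JH_0)g=(2\pi)^{-d/2}\int|\xi|^\alpha E(\cdot,\xi)\hat g(\xi)\,d\xi .
\]
Let $\tilde\chi\in C_c^\infty(0,\infty)$ satisfy $\tilde\chi(|\xi|)=1$ on the support of $\hat g$. By Mellin inversion, $Ze^{-itH_0}g$ is a constant times $\iint k_t(\cdot,\tau,\omega)\cM g(\tau,\omega)\,d\tau\,d\omega$, where
\[
k_t(x,\tau,\omega)=\int\tilde\chi(\rho)\rho^{\alpha+d/2-1}E(x,\rho\omega)e^{-i(t\rho^\alpha+\tau\log\rho)}\,d\rho .
\]

Let $t\ge0$ and $\tau\ge0$. In the term coming from $E'$, integrate by parts four times against $t\rho^\alpha+\tau\log\rho$. This gives the bound $\la x\ra^{-d}\la t+\tau\ra^{-4}$. In the term coming from $B'$ we have $x\cdot\omega\le-|x|/2$. So the derivative of the full phase
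\[
\rho\,x\cdot\omega+\phi(x,\rho\omega)-t\rho^\alpha-\tau\log\rho
\]
is at most $-c(|x|+t+\tau)$, and its higher derivatives are $O(|x|+t+\tau)$. Integrating by parts $d+4$ times gives the same bound.

For $\tau<0$, treat $\rho^{-i\tau}$ as part of the amplitude. This costs at most $\la\tau\ra^{d+4}$. With $\tau_-=\max(-\tau,0)$, we conclude that
\[
|k_t|\lesssim\la x\ra^{-d}\la t\ra^{-2}\la\tau\ra^{-2}(1+\tau_-)^{d+6}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cook}
\|Ze^{-itH_0}g\|_2\lesssim\la t\ra^{-2}\|\la A\ra^{-1}(1+A_-)^{d+6}g\|_2,\qquad t\ge0,
\end{equation}
with a constant depending only on $\tilde\chi$. Hence the limit
\begin{equation}\label{eq:Omega}
\Omega g=\lim_{t\to+\infty}e^{itH_a}Je^{-itH_0}g=Jg+i\int_0^\infty e^{itH_a}Ze^{-itH_0}g\,dt
\end{equation}
exists for $g\in\cS_0$.

By Lemma~\ref{lem:J}, $\Omega$ extends to an isometry. It intertwines $e^{-itH_0}$ with $e^{-itH_a}$. It also commutes with $O(d)$ and with dilations, since a dilation only rescales $t$ in the limit. Thus $W_a^*\Omega$ is an isometry commuting with $H_0$, $O(d)$ and dilations. By Schur's lemma it acts in each channel as a function of $|D|$, and dilation invariance makes that function constant. So $\Omega=W_ac_\Lambda$ with $|c_\ell|=1$.

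Finally, apply \eqref{eq:cook} and \eqref{eq:Omega} to $\Theta(A)Pg$. Its Fourier support lies in a fixed annulus, and $(1+\tau_-)^{d+6}\Theta(\tau)$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:S}}\label{ss:proofS}

Note that $\lambda=s+\alpha/r$. Under \eqref{eq:range}, both $s$ and $\lambda$ lie in $(-\nu_a,\nu_a)$. By Theorem~\ref{thm:W}(i) and duality, $W_a^*$ is bounded on $\dot H^s$. Since $e^{-itH_a}=W_ae^{-itH_0}W_a^*$, it suffices to prove
\begin{equation}\label{eq:goal}
\||D|^\beta W_ae^{-itH_0}g\|_{L^r_tL^p_x}\lesssim\|g\|_{\dot H^s},\qquad g\in\cS_0 .
\end{equation}
For $\alpha\ge1$, this follows from Theorem~\ref{thm:W}(ii) and the free Strichartz estimates, which hold for all admissible pairs by \cite{KT} and Littlewood--Paley theory.

Let $\alpha<1$. We claim that, for every $\lambda'\in(-d/2,\nu_a)$,
\begin{equation}\label{eq:dyadic}
\|P_jW_aPe^{-itH_0}g\|_{L^r_tL^p_x}\lesssim2^{j(d/2-d/p-\lambda')}\|g\|_2,\qquad j\in\mathbb Z .
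\end{equation}
We shall use the following consequence of Plancherel's theorem. For $G$ supported in $[1/2,2]$,
\begin{equation}\label{eq:planch}
\Bigl\|\int e^{-it\rho^\alpha}G(\rho)\,d\rho\Bigr\|_{L^2_t\cap L^\infty_t}\lesssim\|G\|_2 .
\end{equation}

\emph{The case $|j|\le3$.} Insert $I=\Theta(A)+\Theta(-A)$ to the right of $W_a$. Complex conjugation commutes with $W_a$ by \eqref{eq:diff}, and it reverses the signs of $A$ and $t$. So it suffices to treat $\Theta(A)$. Put $g'=\overline{c_\Lambda}\,g$. By Proposition~\ref{prop:out},
\[
W_a\Theta(A)Pe^{-itH_0}g=\Theta(A)JPe^{-itH_0}g'+R(t),\qquad
\|R(t)\|_2\lesssim\|\la A\ra^{-1}Pe^{-itH_0}g'\|_2 .
\]
Lemma~\ref{lem:J} controls the first term. For the second, apply \eqref{eq:planch} to $\cM(Pe^{-itH_0}g')(\tau,\omega)$ for each $(\tau,\omega)$, and integrate against $\la\tau\ra^{-2}$. This gives $\|R\|_{L^2_tL^2_x}\lesssim\|g\|_2$. The $L^\infty_tL^2_x$ bound is immediate. Interpolation and Bernstein's inequality bound $P_jR$ in $L^r_tL^p_x$.

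\emph{The case $|j|>3$.} In the variable $\log|\xi|$, the operator $W_a$ acts in channel $\ell$ by convolution with
\[
\check w_\ell(v)=\frac1{2\pi}\int e^{-iv\tau}w_\ell(\tau)\,d\tau .
\]
Move the contour to $\R-i\lambda'$ and integrate by parts $n>1/\alpha$ times. By Lemma~\ref{lem:factor}(a), $|\check w_\ell(v)|\lesssim e^{-\lambda'v}$ for $|v|\ge1$, uniformly in $\ell$.

Only values with $|v|\ge1$ and $v=j\log2+O(1)$ contribute to $P_jW_aP$. Apply \eqref{eq:planch} for each output frequency and each harmonic, and then sum the squares. This gives
\[
\|P_jW_aPe^{-itH_0}g\|_{L^2_tL^2_x\cap L^\infty_tL^2_x}\lesssim2^{-j\lambda'}\|g\|_2 .
\]
Bernstein's inequality now yields \eqref{eq:dyadic}.

Rescale \eqref{eq:dyadic} and take $\lambda'=\lambda\pm\epsilon'$ for a small $\epsilon'>0$. We obtain
\[
2^{j\beta}\|P_jW_aP_ke^{-itH_0}g\|_{L^r_tL^p_x}\lesssim2^{-\epsilon'|j-k|}\,2^{ks}\|(P_{k-1}+P_k+P_{k+1})g\|_2 .
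\]
Since $r,p\ge2$, the Littlewood--Paley, Minkowski and Young inequalities give \eqref{eq:goal}.

\emph{Necessity.} Let $\alpha$ be arbitrary and $\delta_a>0$, and assume \eqref{eq:S}. The self-adjoint operator $Q=W_aPW_a^*=\chi(H_a^{1/\alpha})$ has the form $\int\psi(t)e^{-itH_a}dt$ with $\psi$ Schwartz. Hence
\[
\||D|^\beta Qf\|_p\lesssim\|f\|_{\dot H^s},\qquad f\in\cS_0 .
\]
Lemmas~\ref{lem:factor}(b) and~\ref{lem:pole} force $\lambda<\nu_a$. By duality, $Q\varphi\in\dot H^{-s}$ for all $\varphi\in\cS_0$. The same lemmas then force $-s<\nu_a$. \qed

\section{The Dirac--Coulomb operator}\label{sec:dirac}

\subsection{Separation of variables}

Put $\sigma_r=\sigma\cdot x/|x|$ and
\[
K=k_0-\sum_{j<l}\sigma_j\sigma_l(x_j\partial_l-x_l\partial_j).
\]
We recall the standard separation of variables; see the appendix of \cite{DR} on general dimensions. The operator $K$ is self-adjoint on the sphere. It anticommutes with $\sigma_r$ and commutes with the Fourier transform. It satisfies $(K-\frac12)^2=(\Lambda+\frac d2-1)^2$, and
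\[
\cT\cD_a\cT^{-1}=e^{-y/2}(\sigma_rD_y+i\sigma_rK+a)e^{-y/2}.
\]
Thus $|K|=k_0+\Lambda$ where $K>0$, and $|K|=k_0+\Lambda-1$ where $K<0$. Apart from the constants, on which $K=k_0$, we have $\sgn K=(K-\frac12)(\Lambda+\frac d2-1)^{-1}$. So $\sgn K$ is a pseudodifferential operator of order zero on the sphere, and it is bounded on $L^p$ for $1<p<\infty$.

The eigenspace $|K|=k$ splits into copies of $\C^2$. On each copy, the operators $\sigma_r$, $i\sigma_r\sgn K$ and $\sgn K$ are represented by
\[
\Sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Sigma_3=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
There $\cD_a$ becomes $e^{-y/2}(\mathsf M(D_y)+a)e^{-y/2}$, with $\mathsf M(z)=z\Sigma_1+k\Sigma_2$.

\subsection{The matrix factor}

Set $\gamma=\sqrt{k^2-a^2}$, $\nu=\gamma+1/2$ and $n=\nu+1$. The smallest value of $\nu$ is $\nu_a$. With $\gd v=\arctan(\sinh v)$, define
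\[
I_\pm(z,n)=\int_\R e^{z\gd v}(\cosh v)^{-n}e^{(\pm1/2-ia)v}\,dv
\]
and
\begin{equation}\label{eq:u}
u_a(z)=\Gamma(\nu-iz)\begin{pmatrix}zI_+(z,n)+\nu I_-(z,n)\\[2pt]\frac{\gamma+ia}k\bigl(\nu I_+(z,n)-zI_-(z,n)\bigr)\end{pmatrix}.
\end{equation}
The numbers $I_\pm(0,n)$ are nonzero, being multiples of values of the beta function. Let $U_a(z)$ be the matrix with columns $u_a(z)/|u_a(0)|$ and $\Sigma_3u_{-a}(z)/|u_{-a}(0)|$. It is holomorphic for $\eta>-\nu$, and its poles lie among the points $-i(\nu+j)$, $j\ge0$. It is continuous in $a$ up to $|a|=k$. We write $U_a^\dagger(z)=U_a(\bar z)^*$.

\begin{lemma}\label{lem:Ddiff}
We have
\begin{equation}\label{eq:Ddiff}
(\mathsf M(z)+a)\,U_a(z-i/2)=U_a(z+i/2)\,\Sigma_1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Sigma_3$ anticommutes with $\mathsf M$, it suffices to prove $(\mathsf M(z)+a)u_a(z-i/2)=u_a(z+i/2)$. By continuity we may assume $\gamma>0$. The derivative of the integrand of $I_\pm(z,\nu)$ has integral zero, which gives
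\[
u_a(z)=\Gamma(\nu-iz)\bigl((\gamma+ia)I_+(z,\nu),\;kI_-(z,\nu)\bigr)^{T}.
\]
Let $C$ be the upper unit semicircle from $-1$ to $1$, parametrized by $t=ie^{-i\gd v}$. On $C$ we have
\[
1-t^2=2e^{-i\gd v}\sech v,\qquad\frac{1+t}{1-t}=ie^v,\qquad dt=e^{-i\gd v}\sech v\,dv .
\]
Put $G=(1-t)^{\gamma+ia}(1+t)^{\gamma-ia}$, $g_1=(\gamma+ia)G/(1-t)$ and $g_2=ikG/(1+t)$. Up to a common constant factor, the components of $u_a$ are
\[
u_j(z)=\Gamma(\nu-iz)\int_C(-it)^{iz-\nu}g_j(t)\,dt,\qquad j=1,2 .
\]
Direct differentiation, using $\gamma^2+a^2=k^2$, gives
\begin{align*}
i\bigl((t-1)g_1\bigr)'+(a-i\gamma)g_1+kg_2&=0,\\
-i\bigl((t+1)g_2\bigr)'+(a+i\gamma)g_2+kg_1&=0 .
\end{align*}
Let $\varphi(t)=\Gamma(\gamma-iz)(-it)^{iz-\gamma}$. Then
\[
u_j(z-i/2)=\int_C\varphi g_j,\qquad u_j(z+i/2)=-i\int_C\varphi'g_j,\qquad z\varphi=-i(t\varphi'+\gamma\varphi).
\]
Multiply the two differential equations by $\varphi$ and integrate by parts. The boundary terms vanish since $G(\pm1)=0$. The results are the two rows of the required identity.
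\end{proof}

In the next lemma, $k-k_0$ plays the role of $\ell$ in the definition of $\fM$. Put
\[
\theta(n,\tau)=\Ima\bigl[(n-i\tau)\log(n-i\tau)\bigr]+\tau .
\]

\begin{lemma}\label{lem:Dsymbol}
Locally uniformly for $\eta>-\nu_a$,
\[
U_a(\tau+i\eta)=e^{i\theta(n,\tau)}(n-i\tau)^\eta\,S_{a,\eta}(\tau,k),
\]
where the entries of $S_{a,\eta}$ belong to $\fM$.
\end{lemma}

\begin{proof}
Write $\tau=n\sinh v_0$. Call a function of $(v_0,n)\in\R\times[3/2,\infty)$ \emph{tame} if all its derivatives $\partial_{v_0}^j(n\partial_n)^l$ are bounded. In the variables $(\tau,n)$, the vector fields $\sqrt{n^2+\tau^2}\,\partial_\tau$ and $n\partial_n$ correspond to $\partial_{v_0}$ and $n\partial_n-\tanh v_0\,\partial_{v_0}$. Also $n-k$ is a symbol of order zero for large $k$. So tame functions belong to $\fM$.

Substituting $v=v_0+u$, we find
\[
I_\pm(z,n)=e^{\tau\gd v_0}(\cosh v_0)^{-n}e^{(\pm1/2-ia)v_0}\,n^{-1/2}T_\pm,
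\]
where
\begin{gather*}
T_\pm=\sqrt n\int_\R e^{-n\Phi}\,e^{i\eta\gd(v_0+u)}e^{(\pm1/2-ia)u}\,du,\\
\Phi(u,v_0)=\int_0^u\frac{2\sinh(t/2)\cosh(v_0+t/2)}{\cosh(v_0+t)}\,dt .
\end{gather*}
The integrand of $\Phi$ has the sign of $t$, and its modulus is at least $1-e^{-|t|}$. All derivatives of the logarithm of this modulus with respect to $v_0$ are bounded. Hence
\[
\Phi\ge|u|-1+e^{-|u|},\qquad|\partial_{v_0}^j\Phi|\le C_j\Phi .
\]
Every derivative $\partial_{v_0}^j(n\partial_n)^lT_\pm$ is therefore bounded by a constant times
\[
\sqrt n\int_\R e^{-n\Phi/2}e^{|u|/2}\,du\lesssim1,
\]
because $n/2\ge3/4$. Thus $T_\pm$ is tame.

Let $\mathsf r$ be the remainder in Stirling's formula for $\log\Gamma$. It is a symbol of order $-1$ in $\operatorname{Re}\zeta\ge3/2$. Since $n-i\tau=n\cosh v_0\,e^{-i\gd v_0}$, we have
\begin{multline*}
\Gamma(n-i\tau)\,e^{\tau\gd v_0}(\cosh v_0)^{-n}e^{\pm v_0/2}\\
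=\Gamma(n)\,e^{i\theta(n,\tau)}\,e^{\frac i2\gd v_0}(1\pm\tanh v_0)^{1/2}\,e^{\mathsf r(n-i\tau)-\mathsf r(n)} .
\end{multline*}
The last three factors are tame, and so is $e^{-iav_0}$. Stirling's formula also shows that $\Gamma(n-iz)/\Gamma(n-i\tau)$ is $(n-i\tau)^\eta$ times an element of $\fM$. Consequently
\[
\Gamma(n-iz)I_\pm(z,n)\in n^{-1/2}\Gamma(n)\,e^{i\theta(n,\tau)}(n-i\tau)^\eta\,\fM .
\]
In \eqref{eq:u}, use $\Gamma(\nu-iz)=\Gamma(n-iz)/(\nu-iz)$. The coefficients $z/(\nu-iz)$, $\nu/(\nu-iz)$ and $(\gamma+ia)/k$ all belong to $\fM$.

It remains to treat the normalization. We have
\[
|u_a(0)|=n^{-1/2}\Gamma(n)\bigl(|T_+|^2+|T_-|^2\bigr)^{1/2}\big|_{z=0}.
\]
The last factor never vanishes and tends to $2\sqrt\pi$ as $n\to\infty$. So its reciprocal belongs to $\fM$. The same argument applies to $u_{-a}$, with the same $n$.
\end{proof}

\begin{proposition}\label{prop:Ddiag}
We have $U_a^\dagger U_a=I$, so $U_a(\tau)$ is unitary for real $\tau$. In each channel,
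\[
\cT\cD_a\cT^{-1}=U_a(D_y)\,e^{-y}\Sigma_1\,U_a(D_y)^* .
\]
\end{proposition}

\begin{proof}
First let $|a|<k_0$, so that $\nu>1/2$. The adjoint of \eqref{eq:Ddiff} is
\begin{equation}\label{eq:adj}
U_a^\dagger(z+i/2)(\mathsf M(z)+a)=\Sigma_1U_a^\dagger(z-i/2).
\end{equation}
Thus $N=U_a^\dagger U_a$ satisfies $N(z+i/2)=\Sigma_1N(z-i/2)\Sigma_1$. By Lemma~\ref{lem:Dsymbol}, $N$ is holomorphic and bounded near the strip $|\eta|\le1/2$. It therefore extends to a bounded entire function, and so is constant. This constant commutes with $\Sigma_1$, so it is diagonal. Our normalization at $z=0$ gives $N=I$.

Let $\tilde{\cD}$ be the self-adjoint operator defined by the right side of the asserted formula, summed over all channels. For $F\in C_c^\infty(\R;\C^2)$, equations \eqref{eq:shift} and \eqref{eq:adj} give
\[
U_a^\dagger(D_y)\,e^{-y/2}(\mathsf M(D_y)+a)e^{-y/2}F=e^{-y}\Sigma_1U_a^\dagger(D_y)F .
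\]
So $\tilde{\cD}$ extends the Dirac--Coulomb operator on test functions. Moreover, $U_a(\tau-i/2)$ is bounded uniformly in $k$. Hence \eqref{eq:shift} gives $\|e^{-y/2}U_a(D_y)F\|_2\lesssim\|e^{-y/2}F\|_2$. The domain of $\tilde{\cD}$ therefore lies in that of $|x|^{-1/2}$, which identifies it as the distinguished extension.

As $a\to\pm k_0$, the unitary matrices $U_a(\tau)$ converge pointwise. So $U_a(D_y)$ converges strongly to a unitary operator. This proves that the strong resolvent limit exists and that both assertions hold at the critical coupling.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

Define $W_a=U_a(A)U_0(A)^*$ in each channel. By Proposition~\ref{prop:Ddiag}, $W_a$ is unitary and $\cD_a=W_a\cD_0W_a^*$.

The matrix $X=U_0^\dagger U_a$ is holomorphic for $-\nu_a<\eta<d/2$. With $n_0=k+3/2$, Lemma~\ref{lem:Dsymbol} gives
\[
X(\tau+i\eta)=e^{i(\theta(n,\tau)-\theta(n_0,\tau))}\,\frac{(n-i\tau)^\eta}{(n_0+i\tau)^\eta}\,S_{0,-\eta}^*S_{a,\eta}.
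\]
Since $\partial_n\theta=-\arctan(\tau/n)$ and $n-n_0=\gamma-k$ is a bounded symbol, the phase difference belongs to $\fM$. Hence so do the entries of $X$.

Expand $X=\sum_{j=0}^3x_j(z,k)\Sigma_j$, with $\Sigma_0=I$ and scalar $x_j$. Then
\begin{equation}\label{eq:Wdirac}
W_a=U_0(A)X(A)U_0(A)^*=\sum_{j=0}^3Q_j\,x_j(A,|K|),\qquad Q_j=U_0(A)\Sigma_jU_0(A)^* .
\end{equation}
Proposition~\ref{prop:Ddiag} gives $Q_1=\sgn\cD_0=\sigma\cdot D/|D|$. The identity $\Sigma_3U_0=U_0\Sigma_2$ gives $Q_2=\sgn K$. Finally, $Q_3=-iQ_1Q_2$. All the $Q_j$ commute with $|D|$ and are bounded on $L^p$ for $1<p<\infty$.

Split $x_j(A,|K|)$ by the projections $(1\pm\sgn K)/2$. Each part is a scalar multiplier in $(A,\Lambda)$ to which Lemma~\ref{lem:mult} applies. So $W_a$ is bounded on $\dot W^{\beta,p}$ for $-d/2<\lambda<\nu_a$.

Now let $a\ne0$ and $k=k_0$, so that $\nu=\nu_a<d/2$. We claim that $U_a$ has a pole at $-i\nu$. Otherwise both $U_a$ and $U_a^\dagger$ are regular at $i(1-\nu)$, because $|1-\nu|\le\nu$. Then $U_a(i(1-\nu))$ is invertible. This contradicts \eqref{eq:Ddiff} at $z=-i\gamma$, since
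\[
\det(\mathsf M(-i\gamma)+a)=a^2+\gamma^2-k^2=0 .
\]
The matrix $U_0^\dagger(-i\nu)$ is invertible, so $X$ also has a pole at $-i\nu$.

In the representation $\cM$, the $Q_j$ act only on the angular variable, and they are linearly independent on the eigenspace $|K|=k_0$. By \eqref{eq:Wdirac}, Lemma~\ref{lem:pole} applies to $W_a$. This proves the analogues of Theorem~\ref{thm:W}(i) and (ii).

The free group $e^{-it\cD_0}=\sum_\pm\frac12(1\pm Q_1)e^{\mp it|D|}$ satisfies the half-wave Strichartz estimates. Sufficiency of \eqref{eq:range} now follows as in the case $\alpha\ge1$ of Section~\ref{ss:proofS}. Necessity follows as there, with $Q=W_aPW_a^*=\chi(|\cD_a|)$. \qed

\end{document}
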